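\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\Sb}{\mathbf S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp interpolation for analytic families of multilinear operators on quasi-Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_0,Y_1$ be quasi-Banach function spaces whose Calder\'on product $Y_\theta$ has the Fatou property or is order continuous. We determine the best constant in Stein's interpolation theorem for analytic families of multilinear operators with values in these spaces: it is Hirschman's constant times the geometric convexity constant of $Y_\theta$. Thus the theorem is true exactly when $Y_\theta$ is L-convex, which can happen although an endpoint is not. Analyticity and growth are required only of scalar functions, and the growth condition is optimal. This strengthens a theorem of Grafakos and Ouhabaz even for Lebesgue spaces. As applications, we characterize the spaces that can be interpolated with every other space, and we obtain sharp constants for Lorentz spaces.
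\end{abstract}

\section{Introduction}

Stein's theorem on analytic families of operators \cite{St} is a basic source of $L^p$ estimates. Its proof pairs the operator with a test function and applies Hirschman's form \cite{Hi} of the three lines lemma, so its hypotheses involve only scalar functions. Multilinear operators, however, often take values in spaces such as $L^q$ with $q<1$, where duality is not available. The known substitutes ask more of the family and impose convexity on both target spaces.

Our starting point is a theorem of Grafakos and Ouhabaz \cite[Theorem 3.2]{GO}. It interpolates between Lebesgue space estimates for $m$-linear operators $T_z$ acting on continuous compactly supported functions on metric measure spaces. The family is weakly analytic in the unit strip and obeys the norm condition
\begin{equation}\label{GO}
\log\|T_z(f^1,\dots,f^m)\|_{L^s(K)}\le C\,e^{\gamma|\im z|},\qquad \gamma<\pi,\quad s\ge1,
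\end{equation}
on compact sets $K$. In this article we find which spaces can replace the Lebesgue spaces, what the best constant is, and how much of \eqref{GO} is needed.

We work on arbitrary $\sigma$-finite measure spaces. In place of \eqref{GO} we ask only that each scalar function $h(z)=\int T_z(f^1,\dots,f^m)\,w\,d\mu_0$ satisfy
\begin{equation}\label{growth}
\sup_{0<\sigma<1}\ \sin(\pi\sigma)\,\log^+|h(\sigma+iy)|=o(e^{\pi|y|})\qquad\text{as }|y|\to\infty .
\end{equation}
The test functions $w$ may be restricted to indicator functions or, on a locally compact space, to continuous functions. Suppose that $T_{j+iy}$ has norm at most $M_j(y)$ as a map into a quasi-Banach function space $Y_j$, $j=0,1$, and that $Y_\theta=Y_0^{1-\theta}Y_1^\theta$ has the Fatou property or is order continuous. We prove that
\begin{equation}\label{intro}
\|T_\theta(f^1,\dots,f^m)\|_{Y_\theta}\le G(Y_\theta)\,M(\theta)\prod_{\kappa=1}^m\|f^\kappa\|_{[\theta]} .
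\end{equation}
Here $M(\theta)$ is Hirschman's constant, $\|\cdot\|_{[\theta]}$ is the complex interpolation quasi-norm on the domain, and $G(Y)$ is the least constant in
\begin{equation}\label{G}
\big\||g_1\cdots g_n|^{1/n}\big\|_Y\le G(Y)\big(\|g_1\|_Y\cdots\|g_n\|_Y\big)^{1/n},\qquad n\ge1 .
\end{equation}
The factor $G(Y_\theta)$ is best possible for \emph{every} couple $(Y_0,Y_1)$, and no estimate holds when it is infinite. The precise statement is Theorem \ref{main}. For Lebesgue spaces $G=1$, and we obtain the estimate of \cite{GO} under weaker hypotheses.

Analytic families with values in quasi-normed spaces were studied by Stein and Weiss \cite{SW}, Sagher \cite{Sa}, and Cwikel and Sagher \cite{CS}. The device of applying the scalar lemma at each point of the measure space comes from this line of work and from Calder\'on \cite{Ca}. Besides \cite{GO}, the closest result to ours is the multilinear theorem of Grafakos and Masty\l o \cite{GM}. There admissibility is assumed pointwise, and both target lattices have the Fatou property and are L-convex, that is, $p$-convex for some $p>0$. Convexity at both ends is also assumed in the Calder\'on formula of Kalton and Mitrea \cite{KM} and in its recent extension by Egert and Kosmala \cite{EK}. The weighted and variable Lebesgue spaces treated in \cite{COY,KL} are L-convex as well. For $Y_0=Y_1$, the qualitative need for L-convexity is Kalton's theorem on the maximum principle \cite[Theorem 4.4]{K2}. For a single linear operator on more general lattices see \cite{RT}. What we add is the exact constant, its dependence on the intermediate space alone, and the sufficiency of the scalar condition \eqref{growth} when duality fails.

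Section \ref{sec4} contains two applications. We show that a space $Y_1$ can be interpolated with every $Y_0$, convex or not, if and only if $Y_1$ satisfies a nontrivial lower estimate. We then treat Lorentz spaces. For instance, when both initial estimates are of weak type, the best constant for the $L^{q,\infty}$ estimate is $e^{1/q}M(\theta)$.

The Appendix shows that for $q<1$ the test functions cannot be restricted to smooth ones, and that the hypothesis on $Y_\theta$ cannot be dropped.

\section{Some preparatory results}

All measure spaces are $\sigma$-finite, and $\theta\in(0,1)$ is fixed. A \emph{function space} on $(X,\mu)$ is a quasi-Banach space $Y$ of complex measurable functions with the following properties:
\begin{enumerate}
\item[(i)] $Y$ contains a strictly positive function, and $|f|\le|g|$, $g\in Y$ imply $f\in Y$ and $\|f\|_Y\le\|g\|_Y$;
\item[(ii)] for each $\ve>0$ there is $C_\ve$ such that $\|f+g\|_Y\le(1+\ve)\|f\|_Y+C_\ve\|g\|_Y$.
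\end{enumerate}
Property (ii) is a normalization which makes the quasi-norm continuous. It holds when a power of the quasi-norm is subadditive, so the Aoki--Rolewicz theorem provides it after an equivalent renorming. The usual Lorentz quasi-norms also satisfy it. Recall that a convergent sequence in $Y$ has a subsequence converging a.e.\ to the same limit.

The space $Y$ has the \emph{Fatou property} if $0\le f_n\uparrow f$ and $\sup\|f_n\|_Y<\infty$ imply $f\in Y$ and $\|f\|_Y=\sup\|f_n\|_Y$. It is \emph{order continuous} if $f_n\downarrow0$ in $Y$ implies $\|f_n\|_Y\to0$. We call $Y$ \emph{regular} if it has at least one of these two properties.

The Calder\'on product $Y_\theta=Y_0^{1-\theta}Y_1^\theta$ is defined by
\[
\|f\|_{Y_\theta}=\inf\big\{\|u\|_{Y_0}^{1-\theta}\|v\|_{Y_1}^\theta:\ u,v\ge0,\ |f|\le u^{1-\theta}v^\theta\big\}.
\]
It is again a function space. For completeness see \cite[Section 3]{EK}; property (ii) follows from H\"older's inequality for two-term sums.

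The constant $G(Y)\in[1,\infty]$ of \eqref{G} is the geometric convexity constant. If $Y$ is $p$-convex, that is,
\[
\Big\|\Big(\sum|g_k|^p\Big)^{1/p}\Big\|_Y\le C\Big(\sum\|g_k\|_Y^p\Big)^{1/p},
\]
then $G(Y)\le C$ by the arithmetic-geometric mean inequality. Conversely, $G(Y)<\infty$ implies that $Y$ is L-convex; see \cite[Section 3]{KMS}. Our first lemma is the integral form of \eqref{G}.

\begin{lemma}\label{average}
Let $Y$ be regular with $G(Y)<\infty$, and let $(Z,\nu)$ be a probability space. Let $g$ be measurable on $Z\times X$, with $g(t,x)\ge\rho(x)$ for some strictly positive measurable $\rho$. Suppose that $\|g(t,\cdot)\|_Y\le\lambda(t)$ for a.e.\ $t$, where $\log\lambda\in L^1(\nu)$. Then
\[
a=\exp\int_Z\log g(t,\cdot)\,d\nu(t)\in Y\qquad\text{and}\qquad\|a\|_Y\le\Lambda:=G(Y)\exp\int_Z\log\lambda\,d\nu .
\]
\end{lemma}

\begin{proof}
Choose $t_1,t_2,\dots$ independently with law $\nu$. The strong law of large numbers applies to variables bounded below, even if their mean is $+\infty$. Together with Fubini's theorem, it shows that for almost every choice
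\[
a_n:=\prod_{k\le n}g(t_k,\cdot)^{1/n}\to a\quad\text{a.e.},\qquad\frac1n\sum_{k\le n}\log\lambda(t_k)\to\int\log\lambda\,d\nu .
\]
Fix such a choice, with $\|g(t_k,\cdot)\|_Y\le\lambda(t_k)$ for all $k$, and put $b_n=\inf_{k\ge n}a_k$. Then $b_n\uparrow a$, and $\|b_n\|_Y\le\Lambda$ by \eqref{G}. Also $a<\infty$ a.e., since otherwise $b_n\to\infty$ uniformly on a set of positive measure by Egorov's theorem. This finishes the proof if $Y$ has the Fatou property.

Let $Y$ be order continuous, so that dominated convergence holds in $Y$. For measurable $A\subset X$, the function $\lambda_A(t)=\|g(t,\cdot)\chi_A\|_Y$ is measurable for the completion of $\nu$. To see this, truncate $g/\rho$ and approximate it boundedly a.e.\ by linear combinations of indicators of rectangles. If $a\chi_A\in Y$, then the first paragraph, applied to $g\chi_A$, and order continuity give
\begin{equation}\label{local}
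\|a\chi_A\|_Y\le G(Y)\exp\int\log\lambda_A\,d\nu .
\end{equation}
The sets $A_n=\{2b_n\ge a\}$ increase to $X$, and $a\chi_{A_n}\in Y$. For $l>n$, \eqref{local} bounds $\|a\chi_{A_l\setminus A_n}\|_Y$ by $G(Y)\exp\int\log\lambda_{X\setminus A_n}\,d\nu$. This tends to zero, because $\lambda\ge\lambda_{X\setminus A_n}\downarrow0$. Hence $(a\chi_{A_n})$ is a Cauchy sequence, so $a\in Y$. Now use \eqref{local} with $A=X$.
\end{proof}

Let $\Sb=\{0<\re z<1\}$. We write $\Hc$ for the algebra of functions that are continuous on $\overline\Sb$, analytic in $\Sb$, and satisfy \eqref{growth}. Its bounded members form $\Hc_b$. If $D$ is a complex vector space with two quasi-seminorms $\|\cdot\|_0$ and $\|\cdot\|_1$, we set
\[
\|f\|_{[\theta]}=\inf\Big(\sup_y\|f_{iy}\|_0\Big)^{1-\theta}\Big(\sup_y\|f_{1+iy}\|_1\Big)^{\theta},\qquad f\in D .
\]
The infimum is over all finite sums
\begin{equation}\label{fz}
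f_z=\sum_kh_k(z)\,d_k,\qquad h_k\in\Hc_b,\quad d_k\in D,\quad f_\theta=f .
\end{equation}
The next lemma plays the role of \cite[Lemma 2.2]{GO}. It uses no topology, and it reproduces $f$ exactly at $z=\theta$.

\begin{lemma}\label{domain}
Let $E_0,E_1$ be function spaces on $X$. Let $D\subset E_0\cap E_1$ be a linear space, equipped with their quasi-norms, and let $\overline D$ be its closure in $E_0\cap E_1$. Assume one of the following:
\begin{enumerate}
\item[\textup{(a)}] $f\chi_A\in\overline D$ for all $f\in D$ and all measurable $A$;
\item[\textup{(b)}] $E_j=L^{p_j}(X)$, $0<p_j\le\infty$, and $D$ is an algebra of bounded functions closed under complex conjugation.
\end{enumerate}
Then $\|f\|_{[\theta]}\le\|f\|_{E_0^{1-\theta}E_1^\theta}$ for all $f\in D$.
\end{lemma}

\begin{proof}
We first show that if $b$ is real and bounded, and $fb^k\in\overline D$ for all $k\ge1$, then
\begin{equation}\label{bbound}
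\|f\|_{[\theta]}\le\|fe^{-\theta b}\|_{E_0}^{1-\theta}\,\|fe^{(1-\theta)b}\|_{E_1}^{\theta}.
\end{equation}
Adding a constant to $b$ changes nothing, so let $0\le b\le L$ with $L>0$. Consider
\[
g_z=f\Big(1-\frac bL+\frac bL\,e^{L(z-\theta)/n}\Big)^n=f+\sum_{k=1}^nh_k(z)\,fb^k .
\]
Here $h_k\in\Hc_b$ and $h_k(\theta)=0$. For $j=0,1$ we have
\[
|g_{j+iy}|\le|f|\exp\Big(\frac{nb}L\big(e^{L(j-\theta)/n}-1\big)\Big)\le e^{C/n}\,|f|\,e^{(j-\theta)b},
\]
where $C$ depends only on $L$. Replacing each $fb^k$ by a nearby $d_k\in D$ gives a function as in \eqref{fz}. We let $d_k\to fb^k$, using (ii), and then $n\to\infty$. This proves \eqref{bbound}.

Now let $|f|\le u^{1-\theta}v^\theta$. On $\{f\ne0\}$, let $b_N$ be $\log(v/u)$ truncated to $[-N,N]$. Then
\[
|f|e^{-\theta b_N}\le u+e^{-\theta N}|f|,\qquad|f|e^{(1-\theta)b_N}\le v+e^{-(1-\theta)N}|f| .
\]
Thus $\|f\|_{[\theta]}\le\|u\|_{E_0}^{1-\theta}\|v\|_{E_1}^\theta$, provided that $fb_N^k\in\overline D$ for all $N$ and $k$. In case (a) this holds because bounded functions are uniform limits of simple ones.

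In case (b) the product is $L^p$, where $1/p=(1-\theta)/p_0+\theta/p_1$. If $p_0=p_1$ there is nothing to prove. Otherwise take $u=|f|^{p/p_0}$ and $v=|f|^{p/p_1}$, with $|f|^0=1$. Then $b_N$ may be taken to be a continuous function of $|f|^2$. So $b_N^k$ is a uniform limit of polynomials in $f\bar f$, and $fb_N^k\in\overline D$.
\end{proof}

Case (a) covers simple functions and all dense subspaces of $E_0\cap E_1$. Case (b) covers $\mathcal C_c(X)$ and the Schwartz class, also when an exponent is infinite.

We turn to functions of $z$ with values in the space $L^0(X)$ of measurable functions. Let $0<\mu(K)<\infty$. Call $W\subset L^\infty(K)$ \emph{determining} if every subset of $L^1(K)$ on which each functional $g\mapsto\int_Kgw\,d\mu$, $w\in W$, is bounded is itself norm bounded. Such a set separates the points of $L^1(K)$. The following sets are determining:
\begin{itemize}
\item $L^\infty(K)$, by the uniform boundedness principle;
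\item the continuous functions vanishing off $K$, for the same reason, if $K$ is open and relatively compact in a locally compact space with a Radon measure;
\item the indicators of measurable subsets of $K$, by Nikodym's boundedness theorem \cite[IV.9.8]{DS}.
\end{itemize}

Fix countably many sets $K_n$ of finite positive measure which cover almost all of $X$, and determining sets $W_n\subset L^\infty(K_n)$. A map $F:\overline\Sb\to L^0(X)$ is \emph{weakly admissible} if each $F(z)$ is integrable on each $K_n$ and
\[
z\mapsto\int_{K_n}F(z)\,w\,d\mu\quad\text{belongs to }\Hc\qquad\text{for all }n\text{ and all }w\in W_n .
\]
It is \emph{pointwise admissible} if there are representatives $F(z,x)$ such that $F(\cdot,x)\in\Hc$ for a.e.\ $x$. Both classes are closed under sums and under multiplication by $\Hc_b$.

As in \cite{GO}, put
\[
\Omega(\sigma,y)=\frac12\,\frac{\sin\pi\sigma}{\cosh\pi y+\cos\pi\sigma}.
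\]
The harmonic measure $\omega$ of $\Sb$ at $\theta$ has density $\Omega(1-\theta,y)$ on $\re z=0$ and $\Omega(\theta,y)$ on $\re z=1$. These lines have masses $1-\theta$ and $\theta$. The following result turns scalar information into Hirschman's inequality at almost every point.

\begin{proposition}\label{pointwise}
Let $F$ be weakly or pointwise admissible. There is a measurable function $F(\zeta,x)$ on $\partial\Sb\times X$, representing $F(\zeta)$ for a.e.\ $\zeta$, such that for every strictly positive measurable $\rho$
\begin{equation}\label{pw}
\log|F(\theta)(x)|\le\int_{\partial\Sb}\log\max\big(|F(\zeta,x)|,\rho(x)\big)\,d\omega(\zeta)\qquad\text{for a.e. }x .
\end{equation}
\end{proposition}

\begin{proof}
For an integer $N\ge1$ let $R_N=\{z\in\Sb:|\im z|<N\}$. Let $\Gamma_N$ be the union of its horizontal sides, and let $\omega_N$ be its harmonic measure at $\theta$. On the vertical sides $\omega_N\le\omega$. Comparing $R_N$ with a half-strip and separating variables, we see that the density of $\omega_N$ at $\sigma\pm iN$ is at most
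\begin{equation}\label{top}
2\sum_{k\ge1}e^{-k\pi N}\sin(k\pi\theta)\sin(k\pi\sigma)\le3e^{-\pi N}\sin\pi\sigma .
\end{equation}
It is enough to find jointly measurable representatives on the sets $\partial R_N\times X$ such that, for a.e.\ $x$,
\begin{gather}
\log|F(\theta)(x)|\le\int_{\partial R_N}\log|F(\zeta,x)|\,d\omega_N(\zeta)\quad\text{for all }N,\label{A}\\
\liminf_{N\to\infty}H_N(x)=0,\qquad\text{where }H_N(x)=\int_{\Gamma_N}\log^+|F(\zeta,x)|\,d\omega_N(\zeta).\label{B}
\end{gather}
Indeed, these representatives agree a.e.\ on overlaps by Fubini's theorem, and \eqref{A} gives
\[
\log\frac{|F(\theta)(x)|}{\rho(x)}\le\int_{\partial\Sb}\log^+\frac{|F(\zeta,x)|}{\rho(x)}\,d\omega(\zeta)+H_N(x)+\omega_N(\Gamma_N)\log^+\frac1{\rho(x)} .
\]
Then \eqref{pw} follows from \eqref{top} and \eqref{B}.

\smallskip
\noindent\textbf{Case I:} $F$ is pointwise admissible. Joint measurability follows from continuity in $z$. Inequality \eqref{A} follows from subharmonicity, and \eqref{B} from \eqref{growth} and \eqref{top}.

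\smallskip
\noindent\textbf{Case II:} $F$ is weakly admissible. We may work on a single set $K=K_n$, with $W=W_n$ and $\mu(K)=1$. Since $W$ is determining, $F$ is bounded in $L^1(K)$ on each $\overline{R_N}$. It is also norm analytic in $\Sb$, by Dunford's argument. Namely, for $z\in\Sb$ and small distinct $s,t\ne0$, Cauchy's formula shows that
\[
\frac1{s-t}\Big(\frac{F(z+s)-F(z)}s-\frac{F(z+t)-F(z)}t\Big)
\]
is bounded when tested against any $w\in W$. It is therefore norm bounded, and the difference quotients converge.

Let $\varphi$ map the unit disc conformally onto $R_N$, with $\varphi(0)=\theta$. It extends to a homeomorphism of the closures. Write $F(\varphi(z))=\sum c_kz^k$, where the $c_k$ are bounded in $L^1(K)$. For a.e.\ $x$ the series $\Phi(z,x)=\sum c_k(x)z^k$ converges in the disc. Its integral means increase with the radius, so monotone convergence gives
\[
\int_K\|\Phi(\cdot,x)\|_{H^1}\,d\mu(x)\le\sup_{R_N}\|F\|_{L^1(K)}<\infty .
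\]
We use three classical facts about a function in $H^1$ \cite{Du}: it has radial limits a.e., its radial maximal function has $L^1$ norm at most a constant times its $H^1$ norm, and the logarithm of its modulus at $0$ is at most the mean of its boundary logarithms.

Let $\Phi^*(\xi,x)$ be the radial limit. By the first two facts and dominated convergence, for a.e.\ $\xi$ we have $F(\varphi(r\xi))\to\Phi^*(\xi,\cdot)$ in $L^1(K)$ as $r\to1$. Testing against $W$ and using continuity on $\overline\Sb$, we get $\Phi^*(\xi,\cdot)=F(\varphi(\xi))$. Thus $\Phi^*$ provides the required representative, and the third fact gives \eqref{A}.

To prove \eqref{B}, fix $\ve>0$. By \eqref{growth} and continuity, the set
\[
\big\{\exp\big(-\ve e^{\pi|y|}/\sin\pi\sigma\big)\,F(\sigma+iy):\ \sigma+iy\in\Sb\big\}
\]
is bounded when tested against any $w\in W$. Hence it is bounded in $L^1(K)$. Jensen's inequality now yields
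\[
\int_K\log^+|F(\sigma\pm iN)|\,d\mu\le\log\big(1+\|F(\sigma\pm iN)\|_{L^1(K)}\big)\le C_\ve'+\frac{\ve e^{\pi N}}{\sin\pi\sigma}.
\]
Integrating against \eqref{top} gives $\int_KH_N\,d\mu\le6(C_\ve'e^{-\pi N}+\ve)$. So $H_N\to0$ in $L^1(K)$, and \eqref{B} follows from Fatou's lemma.
\end{proof}

\section{The sharp interpolation theorem}

In this section $Y_0,Y_1$ are function spaces on $(X_0,\mu_0)$. Each of $D_1,\dots,D_m$ is a complex vector space with two quasi-seminorms, denoted by $\|\cdot\|_0$ and $\|\cdot\|_1$.

\begin{definition}\label{family}
A family of $m$-linear maps $T_z:D_1\times\dots\times D_m\to L^0(X_0)$, $z\in\overline\Sb$, is \emph{admissible} if the maps $z\mapsto T_z(f^1,\dots,f^m)$ are all weakly admissible (for one choice of $K_n$ and $W_n$), or are all pointwise admissible.
\end{definition}

Let $M_0,M_1\ge0$ be measurable functions with $\int_{\mathbb R}e^{-\pi|y|}\log^+M_j(y)\,dy<\infty$, and set
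\[
M(\theta)=\exp\int_{\mathbb R}\big[\Omega(1-\theta,y)\log M_0(y)+\Omega(\theta,y)\log M_1(y)\big]\,dy .
\]

\begin{theorem}\label{main}
Let $\{T_z\}$ be an admissible family such that
\begin{equation}\label{initial}
\|T_{j+iy}(f^1,\dots,f^m)\|_{Y_j}\le M_j(y)\prod_{\kappa=1}^m\|f^\kappa\|_j,\qquad j=0,1,\quad y\in\mathbb R,\quad f^\kappa\in D_\kappa .
\end{equation}
\begin{enumerate}
\item[\textup{(a)}] If $Y_\theta$ is regular and $G(Y_\theta)<\infty$, then $T_\theta$ takes values in $Y_\theta$ and
\begin{equation}\label{concl}
\|T_\theta(f^1,\dots,f^m)\|_{Y_\theta}\le G(Y_\theta)\,M(\theta)\prod_{\kappa=1}^m\|f^\kappa\|_{[\theta]} .
\end{equation}
\item[\textup{(b)}] If $Y_0$ and $Y_1$ are regular and L-convex, the same holds with $G(Y_0)^{1-\theta}G(Y_1)^\theta$ in place of $G(Y_\theta)$.
\end{enumerate}
Conversely, let $Y_0,Y_1$ be arbitrary, and let $M_0,M_1$ be positive and continuous with $M(\theta)>0$.
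\begin{enumerate}
\item[\textup{(c)}] For every $C<G(Y_\theta)M(\theta)\le\infty$ there is a family on $D_\kappa=\mathbb C$, admissible in both senses, which satisfies \eqref{initial} and $\|T_\theta(1,\dots,1)\|_{Y_\theta}>C$.
\end{enumerate}
\end{theorem}

When the domains are as in Lemma \ref{domain}, one may replace $\|f^\kappa\|_{[\theta]}$ in \eqref{concl} by the quasi-norm of the Calder\'on product.

\begin{proof}
\textbf{Parts (a) and (b).} Choose $f_z^\kappa$ as in \eqref{fz}, and put
\[
F(z)=T_z(f_z^1,\dots,f_z^m),\qquad Q_j=\prod_{\kappa=1}^m\sup_y\|f^\kappa_{j+iy}\|_j .
\]
By multilinearity $F$ is weakly or pointwise admissible. Also $F(\theta)=T_\theta(f^1,\dots,f^m)$ and $\|F(j+iy)\|_{Y_j}\le Q_jM_j(y)$.

Fix a strictly positive $\rho$ in the unit balls of both $Y_0$ and $Y_1$, and fix $\ve,\delta>0$. With the representative from Proposition \ref{pointwise}, define
\[
g_j(y,x)=\max\big(|F(j+iy,x)|,\,\delta\rho(x)\big),\qquad\lambda_j(y)=(1+\ve)Q_jM_j(y)+C_\ve\delta .
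\]
By (ii), $\|g_j(y,\cdot)\|_{Y_j}\le\lambda_j(y)$ for a.e.\ $y$. Consider the probability measures
\[
d\nu_0=(1-\theta)^{-1}\Omega(1-\theta,y)\,dy,\qquad d\nu_1=\theta^{-1}\Omega(\theta,y)\,dy .
\]
Then $\log\lambda_j\in L^1(\nu_j)$, and Proposition \ref{pointwise} gives
\[
|F(\theta)|\le a_0^{1-\theta}a_1^\theta,\qquad a_j=\exp\int\log g_j(y,\cdot)\,d\nu_j(y).
\]
For (a), the key step is to average over both boundary lines at once:
\[
a_0^{1-\theta}a_1^\theta=\exp\iint\log\big[g_0(s,\cdot)^{1-\theta}g_1(t,\cdot)^\theta\big]\,d\nu_0(s)\,d\nu_1(t).
\]
The function in brackets is at least $\delta\rho$, and its quasi-norm in $Y_\theta$ is at most $\lambda_0(s)^{1-\theta}\lambda_1(t)^\theta$. Lemma \ref{average}, applied in $Y_\theta$ with $\nu=\nu_0\times\nu_1$, yields
\[
\|F(\theta)\|_{Y_\theta}\le G(Y_\theta)\exp\Big((1-\theta)\int\log\lambda_0\,d\nu_0+\theta\int\log\lambda_1\,d\nu_1\Big).
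\]
Let $\delta\downarrow0$, using monotone convergence, and then $\ve\downarrow0$. The right side tends to $G(Y_\theta)M(\theta)Q_0^{1-\theta}Q_1^\theta$. Taking the infimum over the $f_z^\kappa$ proves (a). For (b), apply Lemma \ref{average} to $a_0$ in $Y_0$ and to $a_1$ in $Y_1$, and conclude in the same way.

\smallskip
\noindent\textbf{Part (c).} By the definition of $Y_\theta$, the number $G(Y_\theta)$ is the least constant $C_0$ for which
\begin{equation}\label{mixed}
\Big\|\prod_{k=1}^n\big(u_k^{1-\theta}v_k^\theta\big)^{1/n}\Big\|_Y\le C_0\prod_{k=1}^n\big(\|u_k\|_{Y_0}^{1-\theta}\|v_k\|_{Y_1}^\theta\big)^{1/n}
\end{equation}
holds with $Y=Y_\theta$, for all $n$ and all $u_k,v_k\ge0$. By (ii) it suffices to test strictly positive $u_k,v_k$ of quasi-norm one. Fix such functions.

Divide the line $\re z=j$ into intervals $I_{j,1},\dots,I_{j,n}$ of $\nu_j$-measure $1/n$. Let $\alpha_{j,k}$ be an analytic function whose real part is the harmonic measure of $I_{j,k}$. These real parts are nonnegative and add up to one. Each $\alpha_{j,k}$ extends continuously to $\overline\Sb$, except at the finitely many division points $\zeta$. Put
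\[
B(z)=\prod_\zeta\frac{z-\zeta}{z-\zeta'},\qquad\zeta'=\zeta-1\ \text{ if }\re\zeta=0,\qquad\zeta'=\zeta+1\ \text{ if }\re\zeta=1 .
\]
Then $|B|\le1$ on $\overline\Sb$, and $B$ vanishes exactly at the division points. Hence $B^\delta\in\Hc_b$ for $\delta>0$.

Next choose smooth $\phi_j$ with $\min(\log M_j,L)-\delta\le\phi_j\le\min(\log M_j,L)$. Let $\Psi$ be an analytic function such that $\log|\Psi|$ is the Poisson integral of $(\phi_0,\phi_1)$. It belongs to $\Hc_b$, since the data are smooth and bounded above. Define
\[
F(z)=\Psi(z)\,B(z)^\delta\prod_{k=1}^nu_k^{\alpha_{0,k}(z)}v_k^{\alpha_{1,k}(z)},\qquad T_z(c_1,\dots,c_m)=c_1\cdots c_m\,F(z),
\]
with $F=0$ at the division points. We have $|F(z)|\le e^L|B(z)|^\delta U$, where $U=\max_k\max(u_k,v_k)$. So $F$ is pointwise admissible. It is also weakly admissible if the $K_n$ are chosen so that $U$ is bounded on each of them.

On $I_{0,k}$ we have $|F|\le M_0u_k$, and on $I_{1,k}$ we have $|F|\le M_1v_k$. Thus \eqref{initial} holds. Finally,
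\[
|F(\theta)|=|\Psi(\theta)|\,|B(\theta)|^\delta\prod_{k=1}^n\big(u_k^{1-\theta}v_k^\theta\big)^{1/n},
\]
and $|\Psi(\theta)||B(\theta)|^\delta\to M(\theta)$ as $\delta\to0$ and $L\to\infty$. This proves (c).
\end{proof}

\begin{remark}\label{anyY}
Let $Y$ be any function space on $X_0$ with the Fatou property, and let $C_0$ be the least constant in \eqref{mixed}. Then (a) and (c) hold with $Y$ and $C_0$ in place of $Y_\theta$ and $G(Y_\theta)$. The proof is unchanged: the Fatou case of Lemma \ref{average} uses \eqref{G} only to bound the functions $a_n$, and here these have the form appearing in \eqref{mixed}.
\end{remark}

Lebesgue spaces have the Fatou property, and $G(L^q)=1$ by H\"older's inequality. Theorem \ref{main} and Lemma \ref{domain} therefore give the following.

\begin{corollary}\label{leb}
Let $0<p_j^\kappa,q_j\le\infty$, and put $\frac1{p^\kappa}=\frac{1-\theta}{p_0^\kappa}+\frac\theta{p_1^\kappa}$ and $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$. Let each $D_\kappa\subset L^{p_0^\kappa}(X_\kappa)\cap L^{p_1^\kappa}(X_\kappa)$ be either a dense subspace or an algebra of bounded functions closed under conjugation. If an admissible family satisfies \eqref{initial} with $Y_j=L^{q_j}(X_0)$ and $\|f^\kappa\|_j=\|f^\kappa\|_{L^{p_j^\kappa}}$, then
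\[
\|T_\theta(f^1,\dots,f^m)\|_{L^q}\le M(\theta)\prod_{\kappa=1}^m\|f^\kappa\|_{L^{p^\kappa}} .
\]
\end{corollary}

This contains \cite[Theorem 3.2]{GO}. Under the assumptions made there, countably many compact sets $K_n$ cover almost all of $X_0$. We take $W_n=L^\infty(K_n)$ and $D_\kappa=\mathcal C_c(X_\kappa)$, and we absorb the constants $B_j$ of that theorem into $M_j$. Then \eqref{GO} implies \eqref{growth} by H\"older's inequality. The corollary needs no metric, no regularity of the measures, no growth condition on norms inside the strip, and no pointwise bound on $M_j$.

Condition \eqref{growth} is optimal. One cannot replace $o$ by $O$, since $\exp(c\sin\pi z)$, $c>0$, has modulus one on $\partial\Sb$ and is arbitrarily large at $\theta$. Moreover, \eqref{growth} is necessary for Hirschman's inequality to hold throughout the strip. Indeed, suppose that $\log|h|$ is majorized by the Poisson integral of data $\phi_0,\phi_1\ge0$ with $\int e^{-\pi|t|}\phi_j(t)\,dt<\infty$. Since $\sin(\pi\sigma)\Omega(\sigma,y)\le Ce^{-\pi|y|}$, we get
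\[
e^{-\pi|y|}\sin(\pi\sigma)\log^+|h(\sigma+iy)|\le C\int e^{-\pi|y|-\pi|y-t|}(\phi_0+\phi_1)(t)\,dt .
\]
The right side tends to zero as $|y|\to\infty$ by dominated convergence.

\section{Estimates for two classes of target spaces}\label{sec4}

Say that \emph{Stein's theorem holds for} $(Y_0,Y_1)$ if \eqref{concl} is true with some finite constant in place of $G(Y_\theta)$, for all admissible families satisfying \eqref{initial}. When $Y_\theta$ is regular, Theorem \ref{main} shows that this happens if and only if $Y_\theta$ is L-convex.

A function space $Y$ satisfies a \emph{lower estimate} if there are $s,C<\infty$ such that
\[
\Big(\sum\|f_k\|_Y^s\Big)^{1/s}\le C\Big\|\sum f_k\Big\|_Y
\]
for all finite families of disjointly supported functions. We use Kalton's theorem that a quasi-Banach lattice with a lower estimate is L-convex \cite{K1}; see also \cite[Theorem 3.2]{KMS}.

\begin{theorem}\label{onesided}
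Let $Y_1$ be a function space on $X_0$. Stein's theorem holds for $(Y_0,Y_1)$ for every function space $Y_0$ on $X_0$ if and only if $Y_1$ satisfies a lower estimate.
\end{theorem}

In particular, if one initial estimate is in $L^q$, $0<q<\infty$, then nothing need be assumed about the other target space. This is false for $L^\infty(0,1)$.

\begin{proof}
Suppose that $Y_1$ has a lower estimate with exponent $s$. If the $f_k$ have disjoint supports $A_k$ and $|\sum f_k|\le u^{1-\theta}v^\theta$, then
\[
\|f_k\|_{Y_\theta}\le\|u\|_{Y_0}^{1-\theta}\|v\chi_{A_k}\|_{Y_1}^\theta .
\]
So $Y_\theta$ has a lower estimate with exponent $s/\theta$, and $G(Y_\theta)<\infty$ by Kalton's theorem.

The space $Y_\theta$ is also order continuous. Let $f_n\downarrow0$ in $Y_\theta$, and put $A_n=\{f_n>\ve f_1\}$. By the lower estimate, $(f_1\chi_{A_n})$ is a Cauchy sequence. It tends to zero a.e., hence in $Y_\theta$, and $f_n\le\ve f_1+f_1\chi_{A_n}$. Thus Theorem \ref{main}(a) applies.

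Now suppose that $Y_1$ has no lower estimate. By Theorem \ref{main}(c), it suffices to construct $Y_0$ with $G(Y_\theta)=\infty$.

Call a set $A$ \emph{large} if the functions in $Y_1$ supported in $A$ satisfy no lower estimate. If a large set is split into two parts, then one part is large. Let $\beta(N)$ be the infimum of $\|e_1+\dots+e_N\|_{Y_1}$ over disjoint $e_i\ge0$ supported in $A$ with $\|e_i\|_{Y_1}\ge1$. The function $\beta$ is nondecreasing, and $\beta(NN')\ge\beta(N)\beta(N')$. If it ever exceeds $1$, then $\beta(N)\ge cN^\alpha$ for some $c,\alpha>0$. In that case the $i$th largest quasi-norm among disjoint functions $f_k$ is at most $c^{-1}i^{-\alpha}\|\sum f_k\|_{Y_1}$, which gives a lower estimate for $s>1/\alpha$. Hence $\beta\equiv1$ when $A$ is large.

Given a large set $A$ and $N\ge1$, choose $2N$ functions $e_i$ as above whose sum has quasi-norm at most $2$. Let $A'$ be the union of the supports of the first $N$. If $A\setminus A'$ is large, keep the first $N$ functions. Otherwise $A'$ is large, and we keep the last $N$. In either case a large set remains, disjoint from the supports of the functions kept.

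Let $\mathcal J_n$ be the family of $n$-element subsets of $\{1,\dots,2n\}$. Iterating the selection, we obtain functions $e_J\ge0$, for $J\in\mathcal J_n$ and $n\ge1$, with pairwise disjoint supports $S_J$ and
\[
\|e_J\|_{Y_1}\ge1,\qquad\|v_n\|_{Y_1}\le2,\qquad\text{where }v_n=\sum_{J\in\mathcal J_n}e_J .
\]
The next definition is modelled on finite examples of pathological submeasures \cite{Ta}; such submeasures also underlie the non-L-convex lattices of \cite{K1}. Put
\[
N_n(f)=\inf\Big\{\Big(\sum_{i=1}^{2n}\sqrt{t_i}\Big)^2:\ t_i\ge0,\ \ \|f\|_{L^\infty(S_J)}\le\sum_{i\in J}t_i\ \text{ for all }J\in\mathcal J_n\Big\}.
\]
Let $\|f\|_{Y_0}$ be the larger of $\sup_nN_n(f)$ and the $L^\infty$ norm of $f$ outside all the $S_J$. Each $N_n^{1/2}$ is subadditive, and $N_n$ is equivalent to the $L^\infty$ norm on $\bigcup_{J\in\mathcal J_n}S_J$. It follows that $Y_0$ is a function space.

Fix $n$. We claim that $\|v_n^\theta\|_{Y_\theta}\ge n^{1-\theta}$. Suppose that $v_n^\theta\le u^{1-\theta}v^\theta$ with $\|v\|_{Y_1}=1$. Then $e_J\le\|u\|_{L^\infty(S_J)}^{(1-\theta)/\theta}\,v$, so $\|u\|_{L^\infty(S_J)}\ge1$ for every $J\in\mathcal J_n$. If $\sum_{i\in J}t_i\ge1$ for all these $J$, then more than $n$ of the $t_i$ are at least $1/n$. Thus $N_n(u)\ge n$, which proves the claim.

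For $1\le i\le2n$, let $u_i=\sum_{J\in\mathcal J_n}\big(\frac1n+\chi_J(i)\big)\chi_{S_J}$. Taking $t_l=n^{-2}$ for $l\ne i$ and $t_i=1+n^{-2}$ shows that $\|u_i\|_{Y_0}\le9$. So the functions $g_i=u_i^{1-\theta}v_n^\theta$ satisfy $\|g_i\|_{Y_\theta}\le9$. Each $J$ contains exactly half of the indices, and therefore
\[
(g_1\cdots g_{2n})^{1/(2n)}\ge n^{-(1-\theta)/2}\,v_n^\theta .
\]
Hence $G(Y_\theta)\ge n^{(1-\theta)/2}/9$ for every $n$.
\end{proof}

We now consider Lorentz spaces, with their usual quasi-norms
\[
\|f\|_{q,r}=\big\|t^{1/q}f^*(t)\big\|_{L^r((0,\infty),\,dt/t)},\qquad0<q<\infty,\ 0<r\le\infty,\quad\text{or}\quad q=r=\infty .
\]
The qualitative part of the next result is known \cite{Sa,GM} under other admissibility conditions. The new point is the constant, which depends only on the intermediate indices.

\begin{theorem}\label{lorentz}
Let an admissible family satisfy \eqref{initial} with $Y_j=L^{q_j,r_j}(X_0)$. Put $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$ and $\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$. Then
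\[
\|T_\theta(f^1,\dots,f^m)\|_{q,r}\le C_{q,r}\,M(\theta)\prod_{\kappa=1}^m\|f^\kappa\|_{[\theta]},\qquad
C_{q,r}=\begin{cases}1,&r\le q,\\ (q/r)^{1/r}e^{1/q-1/r},&q<r<\infty,\\ e^{1/q},&q<r=\infty.\end{cases}
\]
For $X_0=(0,1)$, the constant $C_{q,r}$ is best possible if $r\le q$, and also if $r_0\ge q_0$ and $r_1\ge q_1$.
\end{theorem}

For equal endpoints, $C_{q,r}$ is the limit as $p\to0$ of the $p$-convexity constants that follow from \cite{BKS,KP}. We give a direct proof which allows different endpoints.

\begin{proof}
By Remark \ref{anyY}, we have to study \eqref{mixed} for $Y=L^{q,r}$. For the upper bound we may assume that $q<\infty$ and that $u_k,v_k$ are simple functions supported in a set of finite measure. Passing to $X_0\times(0,1)$, we may also assume that the measure is nonatomic. Put
\[
a=\prod_k\big(u_k^{1-\theta}v_k^\theta\big)^{1/n},\qquad h=\prod_k\big((u_k^*)^{1-\theta}(v_k^*)^\theta\big)^{1/n},\qquad\tau=\mu_0\{a>0\}.
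\]
By H\"older's inequality, $\|h\|_{q,r}$ is at most the product on the right of \eqref{mixed}. So it suffices to prove that $\|a\|_{q,r}\le C_{q,r}\|h\|_{q,r}$. Integrating $\log a$ over a set of measure $t$ on which $a$ is largest, we obtain
\begin{equation}\label{major}
\int_0^t\log a^*\le\int_0^t\log h,\qquad0<t\le\tau .
\end{equation}
If $r=\infty$, this gives $\log a^*(t)\le\log\|h\|_{q,\infty}-\frac1q(\log t-1)$, as required.

Let $r<\infty$. Put $\gamma=r/q-1$, $A=(a^*)^r$ and $I=\int_0^\tau A\,t^\gamma dt=\|a\|_{q,r}^r$. Let $\phi$ be positive and nonincreasing on $(0,\tau)$, with $\int\phi=I$. Jensen's inequality, followed by \eqref{major} and an integration by parts, gives
\begin{equation}\label{entropy}
\log\frac{\|h\|_{q,r}^r}I\ge\frac1I\int_0^\tau\phi\log\frac{h^rt^\gamma}\phi\,dt\ge\frac1I\int_0^\tau\phi\log\frac{At^\gamma}\phi\,dt .
\end{equation}
If $\gamma\le0$, we take $\phi=At^\gamma$, and the right side vanishes.

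If $\gamma>0$, write $A=\sum c_i\chi_{(0,s_i)}$ with $c_i>0$, and set
\[
\psi_i=c_it^\gamma\chi_{(0,s_i)},\qquad\phi_i=\frac{c_is_i^\gamma}{\gamma+1}\chi_{(0,s_i)},\qquad\phi=\sum\phi_i .
\]
Then $\int\phi_i=\int\psi_i$, so $\int\phi=I$. Concavity of the logarithm gives
\[
\int\phi\log\frac{\sum\psi_i}\phi\ge\sum_i\int_0^{s_i}\phi_i\log\frac{\psi_i}{\phi_i}=\big(\log(\gamma+1)-\gamma\big)I .
\]
By \eqref{entropy}, $I\le(\gamma+1)^{-1}e^\gamma\|h\|_{q,r}^r$, which is the desired inequality.

We turn to sharpness on $(0,1)$. For small $\alpha>0$, the functions $u_1=t^{\alpha/r_0-1/q_0}$ and $v_1=t^{\alpha/r_1-1/q_1}$ are nonincreasing. With $n=1$ they show that $C_0\ge1$ in \eqref{mixed}. This settles the case $r\le q$.

If $r_j\ge q_j$ for $j=0,1$, then $h_j(t)=t^{1/r_j-1/q_j}$ is nonincreasing and $\|h_j\|_{q_j,r_j}=1$. Let $u_k$ and $v_k$ be the translates of $h_0$ and $h_1$ by $k/n$ modulo $1$. Then
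\[
a\ge(n!/n^n)^{-(1/q-1/r)/n}\quad\text{a.e. on }(0,1),
\]
and the right side tends to $e^{1/q-1/r}$. Since $\|\chi_{(0,1)}\|_{q,r}=(q/r)^{1/r}$, read as $1$ when $r=\infty$, we obtain $C_0\ge C_{q,r}$.
\end{proof}

\begin{remark}
In the remaining case, where $r>q$ but $r_j<q_j$ for one $j$, the best constant on $(0,1)$ is still the least constant in \eqref{mixed}, and it lies in $[1,C_{q,r}]$. We have not computed it in closed form.
\end{remark}

\section{Appendix: Two counterexamples}

For $q\ge1$, duality allows one to test an analytic family against smooth functions only. The first example shows that this fails for every $q<1$, even if the scalar functions are bounded. So continuous test functions suffice in Theorem \ref{main}, but Lipschitz ones do not.

\begin{proposition}
Let $0<q<1$ and $\ve>0$. There is a continuous map $F:\overline\Sb\to L^1(0,1)$, analytic in $\Sb$, such that $\int_0^1F(z)\,w\,dx$ is bounded on $\overline\Sb$ for every $w$ of bounded variation, and
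\[
F(\theta)=1,\qquad\|F(\zeta)\|_{L^q}\le\ve\quad\text{for all }\zeta\in\partial\Sb .
\]
\end{proposition}

\begin{proof}
Let $P_n=\{z\in\overline\Sb:|\im z|\le n\}$ and $L_n=P_n\cap\partial\Sb$. Write $\|w\|_{BV}$ for the sum of the supremum of $|w|$ and the total variation of $w$. We construct finite sums $F_n=\sum h_k(z)\chi_{I_k}$, with $h_k\in\Hc_b$ and $I_k$ intervals, such that $F_n(\theta)=1$ and
\begin{gather}
\max_{\zeta\in L_{n+1}}\int_0^1|F_n(\zeta)|^q\,dx<\ve^q,\label{c1}\\
\sup_{P_n}\|F_{n+1}-F_n\|_{L^1}\le2^{-n},\qquad\sup_{\overline\Sb}\Big|\int_0^1(F_{n+1}-F_n)\,w\,dx\Big|\le2^{-n}\|w\|_{BV}.\label{c2}
\end{gather}
Then $F=\lim F_n$ has all the stated properties.

We use Mergelyan's theorem: on a compact set with connected complement, every continuous function that is analytic in the interior is a uniform limit of polynomials. Multiplying by $e^{\eta z^2}$ with small $\eta>0$ puts the approximants in $\Hc_b$. Adding a small constant fixes their value at $\theta$. Applied to $L_1\cup\{\theta\}$, this gives a scalar function $F_0$ with $F_0(\theta)=1$ which satisfies \eqref{c1}.

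Given $F_n$, let $B=\sup_z\|F_n(z)\|_{L^\infty}$ and $0<\delta<1$. Choose $\psi\in\Hc_b$ with $\psi(\theta)=0$ which is within $\delta$ of $\min\{1,(|\im z|-n)^+\}$ on $P_n\cup L_{n+2}$. For $0<s<1$ and $N\in\mathbb N$, let $E$ be the set of $x\in(0,1)$ for which the fractional part of $Nx$ is less than $s$. Put $R=1-s^{-1}\chi_E$ and
\[
F_{n+1}=F_n\,(1-\psi R)=(1-\psi)F_n+s^{-1}\psi F_n\chi_E .
\]
We have $|1-\psi|\le1+\delta$ on $L_{n+1}$, and $|1-\psi|\le\delta$ on $L_{n+2}\setminus L_{n+1}$. On $L_{n+2}$, the integral of the $q$th power of the modulus of the last term is at most $(2B)^qs^{1-q}$. So \eqref{c1} holds for $n+1$ if $\delta$ and $s$ are small, whatever $N$ is.

Since $\|R\|_{L^1}\le2$, we have $\|F_{n+1}-F_n\|_{L^1}\le2\delta B$ on $P_n$. This gives the first part of \eqref{c2} for small $\delta$. Finally, the primitive of $R$ is bounded by $1/N$, and $\|\psi(z)F_n(z)\|_{BV}$ is bounded on $\overline\Sb$. Integration by parts gives the second part of \eqref{c2} for large $N$.
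\end{proof}

The second example shows that regularity cannot be omitted from Theorem \ref{main}, even for Banach spaces.

\begin{proposition}
There are a Banach function space $Y$ on $\mathbb N$ and a map $F$, admissible in both senses, such that $\|F(\zeta)\|_Y\le2$ for all $\zeta\in\partial\Sb$ but $F(\theta)\notin Y=Y^{1-\theta}Y^\theta$.
\end{proposition}

\begin{proof}
Let $\varphi$ map $\Sb$ conformally onto the unit disc, with $\varphi(\theta)=0$. Put $F(z)=(1-\varphi(z)^n)_{n\ge1}$ and $K_n=\{n\}$. Let $Y$ be the closed ideal of $\ell^\infty$ generated by $c_0$ and the sequences $F(\zeta)$, $\zeta\in\partial\Sb$. Given finitely many boundary points $\zeta$, Dirichlet's theorem on simultaneous approximation provides arbitrarily large $n$ for which all the numbers $\varphi(\zeta)^n$ are as close to $1$ as we wish. Hence $\liminf|g_n|=0$ for every $g\in Y$. But $F(\theta)=(1,1,\dots)$.
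\end{proof}

\end{document}
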